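# Exact Phase Diagrams for Wetting on Lines, Lattices and Disordered Arrays of Cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the equilibrium states of a fluid among parallel cylinders by minimising an interface free energy over all configurations. In the macroscopic limit the phase diagram is found exactly for every Bravais lattice and every contact angle below $\pi/2$. Van der Waals forces of reduced strength $W_0$ are shown to change just two constants in the solution, up to an error of order $W_0$. They also split the quadruple point previously reported for rectangular arrays. For arbitrary arrangements of completely wet cylinders, over an explicit range of chemical potential, the macroscopic problem is shown to be identical to the ground-state problem of an Ising ferromagnet. It follows that capillary condensation can remain sharp under finite positional disorder.

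## 1 Introduction

Arrays of parallel cylinders are among the simplest models of a porous medium in which the pores are connected. Osborn and Yeomans [1], extending work on the square array [2], studied a line and a rectangular array using an interface potential. They selected unbridged, singly-bridged, doubly-bridged and full states and compared their free energies numerically. They also proposed a simple model, built from circular arcs, in the hope of treating other regular and random geometries.

Free energy balances between chosen arc-shaped states go back to Mayer and Stowe and to Princen [3]. Gatica et al. [4] obtained film, necking and condensation transitions in a regular array. Malijevský and Parry [5] gave the macroscopic bridging condition for two cylinders and the leading effect of wetting films. Corrections of Derjaguin's type [6] have since been developed for bridging between curved walls [7] and for finite slits [8], where the line tension at the ends of a meniscus was estimated dimensionally. In these free energy balances the competing states are an input.

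Leonardi and Saracco [9] characterised the true minimisers for complete wetting, but in simply connected domains without narrow necks. An array of cylinders is multiply connected, and its bridges form in the necks. Disordered media have been described by lattice gases [10] and by approximate Ising models of pores and throats [11].

Our aim is to solve the model of [1] without choosing the phases in advance. In Section 2 we express the free energy of any equilibrium state through the overlap areas of discs, and treat a line of cylinders. In Section 3 we obtain the phase diagram of an arbitrary lattice. In Section 4 we include van der Waals forces and derive a simple model whose error is $O(W_0)$, whereas that of [1] is in general of order $W_0^{1/3}$. In Section 5 we treat disordered arrays. The results are discussed in Section 6.

## 2 An Infinite Line of Cylinders

We take the cylinder radius and the surface tension to be unity. The axes pass through points $x_i$ whose separations are at least $d>2$. If the gas occupies a region $G$ of the cross-section, the grand potential per unit length, relative to the full state, is

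$$
F[G]=(\text{interface length})+\cos\theta\,(\text{length of dry wall})-\mu|G|+\int_G\Pi . \tag{1}
$$

Here $|G|$ is an area, $\mu>0$ is the reduced undersaturation and $0\le\theta<\pi/2$ is the contact angle. The disjoining pressure $\Pi$ is proportional to $W_0$. The model of [1] has $\theta=0$, and we set $W_0=0$ except in Section 4. Boundary conditions are periodic, with an arbitrarily large cell. For the line we use $\Phi$, which is (1) with $-\mu|G|$ replaced by $\mu$ times the liquid area.

We use two standard facts about minimisers of (1).

* *Regularity* [9,12]. Minimisers exist. Away from the walls their interfaces are smooth embedded curves of curvature $\mu-\Pi$. For $W_0=0$ they are arcs of radius $a=1/\mu$, no longer than a semicircle, which meet the walls at angle $\theta$. For $\theta=0$ the whole boundary of $G$ is an embedded $C^1$ curve or a union of such curves.
* *Submodularity* [9,12]. $F[G\cap G']+F[G\cup G']\le F[G]+F[G']$.

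By the second fact, unions and intersections of minimisers are minimisers. The largest minimiser therefore has every symmetry of the substrate, and for a line or lattice it suffices to consider one primitive cell. Applied at two values of $\mu$, the same inequality shows that the liquid region can only grow as $\mu$ decreases.

An arc returning to its own cylinder would exceed a semicircle, so each meniscus joins two cylinders $i,j$, a distance $\ell$ apart. Its centre of curvature $C$ is reached from $x_i$ by a unit step along the wall normal and a step $a$ along the interface normal. Hence $x_iC$ has length $R$ and makes an angle $\epsilon$ with the wall normal, where

$$
R\cos\epsilon=1+a\cos\theta,\qquad R\sin\epsilon=a\sin\theta . \tag{2}
$$

Let $\alpha$ be the angle from the chord $x_ix_j$ to $x_iC$, positive towards the gas, so that $\cos\alpha=\ell/2R$. The contact point lies at an angle $\psi=\alpha-\epsilon$ from the chord. The arc subtends $2\gamma$, with $\gamma=\pi/2-\theta-\psi$.

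Extend each meniscus along two radii to a path from $x_i$ to $x_j$. These paths bound a region $\tilde G$, made up of $G$ and the sectors beneath the dry walls. If these sectors have total angle $\omega$, then

$$
aF=a\,(\text{interface length})+\frac{c\,\omega}{2\pi}-|\tilde G|,\qquad c=\pi(R^2-a^2).
$$

Suppose the paths can be straightened into their chords without crossing an axis or each other. We verify this in each geometry below. Straightening a path increases $\omega$ by $2\psi$, and increases the area by $R^2\sin\alpha\cos\alpha-a\sin\theta-a^2\gamma$. Each meniscus has length $2a\gamma$. Collecting terms with the help of (2) gives

$$
aF=\frac{c}{2\pi}\,\omega(P)-|P|+\sum_{\text{menisci}}w,\qquad w=\tfrac12\left[\Lambda_*-\lambda(\alpha)\right], \tag{3}
$$

where $P$ is the straightened gas region, $\omega(P)$ is its total angle at the axes, and

$$
\lambda(\alpha)=R^2(2\alpha-\sin2\alpha),\qquad \Lambda_*=\lambda(\epsilon)+a^2(\pi-2\theta+\sin2\theta). \tag{4}
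$$

For $\alpha\ge0$, $\lambda(\alpha)$ is the overlap area $\Lambda(\ell)$ of two discs of radius $R$ whose centres are $\ell$ apart. We put $\Lambda=0$ for $\ell\ge2R$ and define

$$
b(\ell)=\Lambda(\ell)-\Lambda_*,\qquad b_+=\max(b,0). \tag{5}
$$

Every meniscus has $w\ge-b/2$. For complete wetting, $R=1+a$ and $\Lambda_*=\pi a^2$.

A minimiser has no sliver of gas between two paths that straighten to the same chord. The dry angles of such a sliver are $-(\psi+\psi')\ge0$, so either $\alpha'=-\alpha$ or $\alpha'=\alpha\le\epsilon$. In both cases its contribution $w+w'$ to (3) is positive, and filling it lowers $F$. Each side of a chord therefore carries at most one meniscus.

Conversely, a bridge of two menisci can be drawn whenever $b\ge0$, and it changes $aF$ by $-b$. Indeed $\alpha>\epsilon$ by (4), so $\psi>0$. The two menisci are disjoint if $t=R\sin\alpha$ exceeds $a$. This holds because $d\lambda/dt=4t^2/\sqrt{R^2-t^2}$, so that for $t\le a$

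$$
\lambda(\alpha)-\lambda(\epsilon)<\int_{a\sin\theta}^{a}\frac{4t^2\,dt}{\sqrt{a^2-t^2}}=\Lambda_*-\lambda(\epsilon).
$$

Now take a line of spacing $L$. Its primitive cell is an annulus with one marked point, on which every non-contractible simple loop through that point straightens to the nearest-neighbour chord. Equation (3) gives, per cylinder,

$$
a\,\Phi_{\min}=c-\pi-b_+(L). \tag{6}
$$

Thus bridging occurs when the overlap area reaches $\Lambda_*$. A bridge of fixed shape becomes strictly more favourable as $a$ increases, so $b$ changes sign at most once. Letting $a\to\infty$ shows that it does so for $L<(\pi-2\theta)\cos\theta+2\sin\theta$. These thresholds agree with those known for a pair of cylinders [3,5]. Equation (6) shows that no other state intervenes.

## 3 An Infinite Lattice of Cylinders

Consider any Bravais lattice, with cell area $A$. It is tiled by congruent non-obtuse triangles, with sides $\ell_1\le\ell_2\le\ell_3$ and circumradius $\rho$. Define

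$$
\Delta(a)=c-A-\sum_{k=1}^{3}b_+(\ell_k). \tag{7}
$$

We first bound the free energy from below. The primitive cell is a torus with one marked point. Disjoint essential simple arcs based at that point can be straightened simultaneously, and then lie along the sides of one lattice triangle of area $A/2$ [13]. Hence $P$ consists of $m=0$, 1 or 2 such triangles.

The sides of any such triangle represent the three non-zero classes of the lattice modulo twice itself. The sides of the non-obtuse triangle are the shortest vectors in these classes [14]. Since $b$ decreases with $\ell$, equation (3) gives, per cylinder,

$$
aF\ge\tfrac12 m\,\Delta(a). \tag{8}
$$

The value $\Delta$ is attained by the state with a bridge on each side for which $b>0$, provided the bridges avoid each other and the remaining cylinders. This fails at large $a$, so we must show that the lattice fills first.

Join each side to the two adjacent circumcentres. The resulting rhombi tile the plane, and each lies in the Voronoi cells of its own two cylinders. The half-angle $\phi_k$ of a rhombus at an axis satisfies $\cos\phi_k=\ell_k/2\rho$. A bridge lies in the rectangle spanned by its contact points, so it fits inside its rhombus if $\psi_k<\phi_k$. Now

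$$
\ell_k/2=\cos\psi_k+a\cos(\theta+\psi_k)\le(1+a\cos\theta)\cos\psi_k ,
$$

so all bridges fit when $1+a\cos\theta<\rho$. Let $a^*$ be the least $a$, if there is one, at which both $1+a\cos\theta\ge\rho$ and $b(\ell_1)\ge0$. For $a<a^*$ the bridges either fit or are absent, and $aF_{\min}=\min(0,\Delta)$.

We now show that the lattice is full at $a^*$. Take first $\theta=0$, and write $\Lambda_k=\Lambda(\ell_k)$. At $R=\rho$ the discs just cover the plane, without triple overlaps, so $A=\pi R^2-\sum\Lambda_k$. If $R=\rho$ at $a^*$, then

$$
\Delta(a^*)=\sum_k\min(\Lambda_k,\pi a^2)-\pi a^2>0 .
$$

If instead $R>\rho$ at $a^*$, then $b(\ell_1)=0$ and $\Delta=\pi R^2-\Lambda_1-A$. This expression increases with $R$, and equals $\Lambda_2+\Lambda_3>0$ at $R=\rho$. In either case (8) shows that the lattice is full at $a^*$, and hence at all larger $a$.

For $\theta>0$, put $u=a\cos\theta$. By (1),

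$$
F_{\theta,a}[G]\ge\cos\theta\;F_{0,u}[G], \tag{9}
$$

with equality for the dry state. Applied to a line of spacing $\ell_1$, this shows that $b(\ell_1)\ge0$ at $(\theta,a)$ implies $b(\ell_1)\ge0$ at $(0,u)$. At $a=a^*$ the completely wet system at $u$ is therefore full, and by (9) so is the partially wet one.

By continuity $\Delta(a^*)\ge0$, whereas $\Delta\to\pi-A<0$ as $a\to0$. Let $a_f\le a^*$ be the smallest root of $\Delta$. We have shown that

$$
aF_{\min}=\begin{cases}\Delta(a), & a\le a_f,\\ 0, & a\ge a_f.\end{cases} \tag{10}
$$

For later use, take $\theta=0$ and $a\le a_f$, so that $a<a^*$. A minimiser with the translation and inversion symmetries of the lattice has $m=0$ or 2. Equality in (8) then requires it to be full, or to have bridges on all sides with $b>0$ and on none with $b<0$. Since $\psi_k<\phi_k$, the dry arcs between its bridges have positive length.

Equation (10) gives the whole phase diagram.

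* *Bridging.* Side $k$ bridges at $\Lambda(\ell_k)=\Lambda_*$, independently of the other spacings, unless the lattice has already filled. As $\mu$ decreases the order is unbridged, singly-, doubly- and triply-bridged, cut short by filling at $a_f$. Equal sides bridge together.

* *Filling.* From the phase with $n$ bridges per cylinder, filling occurs at
$$
A=\pi(R^2-a^2)-\sum_{k\le n}\left[\Lambda(\ell_k)-\Lambda_*\right]. \tag{11}
$$
For $n=0$ this is $\mu=2\pi\cos\theta/(A-\pi)$.

* *Rectangular arrays.* For spacings $L$ and $D$ the two bridging lines cross at $D=L$, if the array has not yet filled. This is the quadruple point $B$ of [1].

* *Oblique arrays.* The triply-bridged phase is stable for lattices near close packing, because the bridging values of $a$ vanish as $\ell_k\to2$ while $a_f$ does not.

## 4 Simple Model with Van der Waals Forces

We now take $\theta=0$ and $\Pi=\sum_ip(|x-x_i|)$, where $p/W_0$ is a fixed, smooth, positive function. We assume that

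$$
p(r)=\frac{\pi W_0}{6(r-1)^3}\left[1+O(r-1)\right]
$$

near the wall, that this may be differentiated, and that $p$ and $p'$ are $O(W_0r^{-5})$ far away. Both the exact non-retarded interaction and the fit used in [1] have these properties.

Let $V(r)=\int_r^\infty p(s)\,s\,ds$. A uniform film on one cylinder has the radius $r_*$ that minimises $r+\mu r^2/2+V(r)$. Call the minimum $f$, and define an effective radius by $r_e+\mu r_e^2/2=f$. Then

$$
r_*=1+h+O(h^2),\qquad r_e=1+\tfrac32h+O(h^2),\qquad h=\left[\frac{\pi W_0}{6(1+\mu)}\right]^{1/3}. \tag{12}
$$

The factor $3/2$ is Derjaguin's [6].

Surround each cylinder by a thin collar $r<r_1$, with $r_1$ independent of $W_0$, and define

$$
q=\frac{f-\mu r^2/2-V}{r},\qquad q_e=\frac{f-\mu r^2/2}{r},
$$

$$
\tau=\int_{r_*}^{r_1}\sqrt{1-q^2}\,dr-\int_{r_e}^{r_1}\sqrt{1-q_e^2}\,dr . \tag{13}
$$

This is the line tension of the junction between film and meniscus, in the first-integral form familiar from planar walls [15]. Its dependence on $r_1$ is $O(W_0)$. Substituting $r=1+hv$ gives, with error $O(h^2)$,

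$$
\tau=\sqrt{(1+\mu)h^3}\int_1^\infty\left[\frac{v-1}{v}\sqrt{2v+1}-\sqrt{(2v-3)_+}\right]dv
=\left[\sqrt3-\ln(2+\sqrt3)\right]\sqrt{\frac{\pi W_0}{6}} . \tag{14}
$$

The integral is elementary in the variable $\sqrt{2v+1}$. The leading term does not depend on $\mu$.

We shall show that equation (6), and the formula $aF_{\min}=\min(0,\Delta)$, hold with error $O(W_0)$ when

$$
R=r_e+a,\qquad \Lambda_*=\pi a^2+4a\tau . \tag{15}
$$

The error is uniform on compact sets of spacings and of $a>0$, with $a$ no greater than the macroscopic $a_f$ for a lattice. Without the term in $\tau$, (15) describes macroscopic cylinders of radius $r_e$, which we call the effective system.

Within each collar replace $\Pi$ by the single term $p$, and outside the collars drop it. This changes $F$ by $O(W_0)$. Consider a *passage* of the interface through a collar, which enters and leaves at $r=r_1$ and spans a polar angle $\delta\varphi$. Apart from a term fixed by its end points, it contributes

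$$
\int\left[ds+\left(\tfrac12\mu r^2+V\right)d\varphi\right]\ \ge\ f\,\delta\varphi+\int\sqrt{1-q^2}\,|dr| . \tag{16}
$$

This follows from $ds\ge qr\,d\varphi+\sqrt{1-q^2}\,|dr|$, which is an equality when $r\,d\varphi/ds=q$. In the effective system, a passage made of two tangent arcs of radius $a$ and an arc of the circle $r_e$ gives equality, with $q_e$ in place of $q$.

*Upper bound.* Take a symmetric state that is optimal at $W_0=0$, and draw it in the effective system. Replace each passage by two curves obeying $r\,d\varphi/ds=q$ down to $r=r_*+h^2$, joined at that radius. The angles spanned by these curves tend to those of the tangent arcs, so they fit. The inequality (16) is then saturated to $O(h^3)=O(W_0)$, and the passage costs $2\tau+O(W_0)$ more than before. There are two passages per bridge, which gives the term $4a\tau$. For the unbridged state, use circles of radius $r_*$.

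*Shape of the minimiser.* Apply the divergence theorem to the radial unit vector on the part of $G$ with $r<r_*$. Filling this part lowers $F$ by at least $\int(\Pi-\mu-1/r)$, and the integrand is positive. The gas therefore lies in $r\ge r_*$, where $\Pi$, and hence the interface curvature, is bounded uniformly in $W_0$.

Take any sequence $W_0\to0$, with the other parameters converging. By the curvature bound, the boundaries of the largest minimisers converge in $C^1$ along a subsequence. By the upper bound, the limit is a symmetric macroscopic minimiser and the lengths converge, so its boundary is traced exactly once. The limit is one of the states found in Sections 2 and 3. For thin collars and small $W_0$, each passage is thus a graph $r(\varphi)$ with $|r'|<1$, which approaches the wall along a dry arc of positive length.

Each passage reaches $r_*+h^2$. The Euler–Lagrange equation is

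$$
rr''=r^2+2r'^2+(\mu-\Pi)(r^2+r'^2)^{3/2},
$$

and for $r\ge r_*+h^2$ it implies

$$
r''\ge 1/r+\mu-\Pi\ge\text{const}\times\min\{(r-r_*)/h,\,1\}.
$$

A passage that stayed above $r_*+h^2$ would rise from its lowest point to any small height $y$ within an angle $O(\sqrt h\,|\ln h|+\sqrt y)$. This is incompatible with a dry arc of positive length.

*Lower bound.* By (16), each passage therefore costs at least $2\tau-O(W_0)$ more than the effective passage with the same end points. Make all these replacements. Each meniscus, with short adjoining pieces of the circles $r_e$, is now a graph $l(x)$ over its chord. Its free energy $\int(\sqrt{1+l_x^2}+\mu l)\,dx$ is convex, as is the constraint that it lie above the circles. The tangent arc of radius $a$ is a constrained stationary point, and so is the minimum. For the unbridged state (16) gives the bound directly, and for the full state $F=0$.

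The two bounds agree to $O(W_0)$ along a subsequence of every sequence, which proves (15). Coexisting phases differ by a finite liquid area, so the transition values of $\mu$ are also located to $O(W_0)$. If only the displayed terms of (12) and (14) are kept, the error is $O(W_0^{2/3})$.

Three further points concern the results of [1].

**Comparison with the numerical solution.** For $L=2.2$ and $W_0=2.5\times10^{-5}$, the point $B$ was found at $\mu\approx6.67$ [1]. The equation $\Lambda(L)=\Lambda_*$ gives $\mu=5.12$ macroscopically, $6.72$ with $r_e$ from (12), and $6.66$ when (14) is included. There is no adjustable parameter.

**The point $B$ splits.** For any $W_0>0$ the gas stays off the walls, so all minimisers have smooth boundaries. Suppose that interfaces of two coexisting states meet. They must be tangent, since their intersection is a minimiser and cannot have a corner. If the gas is on the same side of both, they coincide by uniqueness for the Euler–Lagrange equation. If it is on opposite sides, smoothness forces the intersection to be locally empty and the union to be locally everything, so again they coincide.

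Interfaces of coexisting states are thus identical or disjoint. An interface running along $x$ must cross one running along $y$, so *the two singly-bridged phases never coexist when $W_0>0$*. At $D=L$ symmetry then excludes both. Since limits of minimisers are minimisers, both are excluded on an interval of $D$ around $L$. The quadruple point opens into a segment of direct coexistence between the unbridged and doubly-bridged phases. By (15) its length is at most of order $W_0$, far too small to be visible in [1].

**The limit of complete wetting.** The limit $\mu\to0$ for a line needs separate treatment. Let $f_0$ be the value of $f$ at $\mu=0$, and take $W_0$ small and $L$ bounded away from 2.

There are no detached drops. The field $\sum_iV(r_i)\hat r_i/r_i$ has divergence $-\Pi$ and is $O(h)$ outside the films, so the integral of $\Pi$ over a drop is less than its perimeter. By reflection symmetry, either the liquid spans the line or the mid-planes between cylinders lie wholly in the gas.

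In the first case $\Phi\ge2L+\int_G\Pi$. In the second, use the field $-q\hat r$ with $\mu=0$, setting $q=1$ for $r<r_*$. Its modulus is at most 1, its divergence is at least $-p$, and its inward flux through the two mid-planes is $2\pi f_0-O(W_0)$. Hence $\Phi\ge2\pi f_0-O(W_0)$.

On the other hand, circular films give $\Phi\le2\pi f_0+O(\mu)$, and flat interfaces at heights $\pm\mu^{-1/4}$ give $\Phi\le2L+O(\mu^{3/4})$. The line therefore bridges at small $\mu$ below a critical spacing

$$
L_c=\pi f_0+O(W_0)=\pi+\frac{3\pi}{2}\left(\frac{\pi W_0}{6}\right)^{1/3}+O(W_0^{2/3}). \tag{17}
$$

In the bridged state the same bounds give $\int_G\Pi\to0$, so the gas recedes to infinity and wetting is complete. Equation (17) contains no term of order $W_0^{1/2}$.

## 5 A Disordered Array of Cylinders

Finally we allow arbitrary positions $x_i$, with $\theta=0$ and $W_0=0$. We assume only that

$$
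a\le1,\qquad \sqrt2\,R<d . \tag{18}
$$

For $\mu\ge1+\sqrt2$ this holds for *every* arrangement of disjoint cylinders.

Call a chord of length $\ell\le2R$ a *throat*. Let $M$ be the midpoint of the throat $ij$. Condition (18) has three consequences.

1. Every other axis has $|x_k-M|^2\ge d^2-\ell^2/4>R^2$.
2. A throat not ending at $x_i$ stays at least $\sqrt{d^2-R^2}>R$ from $x_i$. In particular, throats do not cross.
3. By the cosine rule, the angle $\Gamma$ between $ij$ and an adjacent throat obeys $\cos\Gamma<(\ell^2+2R^2)/4R\ell\le\min(\ell/2R,\,3/4)$. Hence $\Gamma>\alpha$ and $\Gamma>\pi/6$.

The throats divide the plane into *pores* $P$. Give each pore a variable $n_P$, equal to 1 for gas and 0 for liquid, and define

$$
H=\sum_PE_P\,n_P+\sum_{e}J_e\,|n_P-n_{P'}|, \tag{19}
$$

$$
E_P=\frac{c}{2\pi}\,\omega(P)-|P|-\frac12\sum_{e\in\partial P}b_+(\ell_e),\qquad J_e=\frac12\left[\pi a^2-\Lambda(\ell_e)\right]_+ . \tag{20}
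$$

Here $P$ and $P'$ are the pores on the two sides of the throat $e$. A throat with $P$ on both sides is counted twice in $E_P$. We shall show that

$$
aF_{\min}=\min_n H . \tag{21}
$$

*Lower bound.* Every meniscus of a minimiser spans a throat. The region between its path and its chord lies within $R$ of $M$, and by property 1 contains no other axis. The paths can therefore be straightened together [13], and the gas becomes a union of pores. A throat carries one meniscus between gas and liquid, none between two liquid pores, and none or two between gas pores. Equation (3) then gives $aF\ge H$.

*Upper bound.* Take a ground state of $H$. Draw a meniscus on each side of a gas pore that faces liquid or has $b>0$, and call its other sides open. The region between a path and its chord has a part on the gas side, the *wedge*, which lies in the triangle $x_iCx_j$. It may also have a *cap* of gas beyond the chord. By Section 2 caps occur only for $b<0$, and so only in liquid pores. We must check that these pieces fit.

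If no other axis is closer than $R$ to $C$, the segment $MC$ lies on the Voronoi edge between $i$ and $j$. Such triangles $x_iCx_j$ do not overlap, and they meet no other throat or cylinder.

Otherwise some $x_k$ is closer than $R$ to $C$. By property 1 it is on the gas side, and the pore is the acute triangle $T=ijk$. Its three discs of radius $R$ cover it, and have a common intersection $I$ of area $|I|=|T|+\frac12(\sum_e\Lambda_e-\pi R^2)$. Hence $E_T+\sum_eJ_e=\pi a^2-|I|$, and filling $T$ changes $H$ by

$$
|I|-\pi a^2+2\sum_{e\ \text{open}}J_e . \tag{22}
$$

With one open side this equals $|I|-\Lambda_e$, which is negative.

With no open side (22) is negative as well, because $I$ has diameter less than $2a$ and hence area less than $\pi a^2$. To see this, suppose that $I$ contained two points $2a$ apart. All three axes would then lie in a lens of width $2(R-a)=2$, bounded by arcs of radius $R\le2$. Each half of this lens, cut along its short axis, lies in a Reuleaux triangle of width 2. Two of the axes would be at most 2 apart, contrary to $d>2$.

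In a ground state such a triangle therefore has at most one meniscus. Its wedge lies in $T$ by property 3, and has height $\sin\alpha$. The third axis has height at least $\sqrt{d^2-\ell^2/4}>\sqrt{2+2\sin^2\alpha}\ge1+\sin\alpha$, so the wedge misses the third cylinder.

A cap lies within $a\le R/2$ of $M$, and by property 1 it misses the other cylinders. Seen from $x_i$ it lies within $\arcsin(a/R)\le\pi/6$ of the chord, so it misses adjacent throats. Any other throat meeting it would contain a chord subtending at least $2\pi/3$ on the circle of radius $R$ about $M$. The discs of radius $R$ about $x_i$ and $x_j$ cover all of this circle except two opposite arcs of at most $\pi/3$, and they also cover the diameter separating these arcs. The chord would meet one of the discs, contrary to property 2.

Thus each cap stays inside its own liquid pore. Add the caps one at a time. The overlap $Y$ of a new cap with the earlier ones is detached from the gas pores and lies in a disc of radius $a$. The isoperimetric inequality gives $F[Y]\ge0$, so by submodularity an overlap cannot raise the free energy above the sum (3). The constructed state has $aF\le H$, which proves (21).

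Since $J_e\ge0$, the equilibrium free energy of any such array is given exactly by a minimum cut on its network of pores.

Independent random fields destroy first-order transitions in two dimensions [16], so one might expect any disorder to round capillary condensation. Equation (21) shows otherwise. Take a triangular lattice of spacing $\ell$ that fills from the unbridged phase, at $c=A$. Displace each cylinder arbitrarily by at most $s$. Suppose that at this value of $\mu$ condition (18) holds, the throats are the nearest-neighbour chords, and all of them have $b<0$.

Then $E_P=A/2-|P|$, which is a sum of the signed areas $S_e$ swept out by the three sides of $P$. These areas satisfy $|S_e|\le s(\ell+s)$, and cancel between neighbouring gas pores. Therefore

$$
H\ge\sum_e\left[J_e-s(\ell+s)\right]|n_P-n_{P'}| , \tag{23}
$$

and both uniform states have $H=0$. If every $J_e$ exceeds $s(\ell+s)$, they are the only ground states. Because the liquid grows monotonically, the array jumps from empty to full at exactly $\mu=2\pi/(A-\pi)$, as it does without disorder.

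For example, $\ell=3$ gives $a=0.740$ and $R=1.740$. With $s=0.1$ all the conditions hold, since $J_e\ge0.38$ and $s(\ell+s)=0.31$.

## 6 Discussion

We have found the equilibrium states of a fluid among parallel cylinders without assuming their form. For any Bravais lattice the phase diagram follows from equations (7) and (10). The contact angle and the van der Waals forces enter only through the radius $R$ and the threshold area $\Lambda_*$. The phases considered by Osborn and Yeomans are confirmed, their boundaries are given analytically with error $O(W_0)$, and their quadruple point $B$ is shown to exist only at $W_0=0$.

For irregular arrays, a pore-network description is exact in the range (18), with fields and couplings fixed by the geometry. Small bounded displacements of the cylinders produce fields whose sum over any region is a boundary term. This is why they need not round or shift the transition.

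The results concern equilibrium in the sharp-interface model, and do not include thermal fluctuations or hysteresis. The estimate accompanying (15) is not uniform as $\mu\to0$, where we have determined only $L_c$. The Ising representation has been established for equal, completely wet cylinders in the macroscopic limit. Its extension beyond (18), or to unequal radii, remains open.

## References

[1] W. R. Osborn and J. M. Yeomans, *Wetting on lines and lattices of cylinders*, arXiv:cond-mat/9402073.

[2] H. T. Dobbs and J. M. Yeomans, Mol. Phys. **80**, 877 (1993).

[3] R. P. Mayer and R. A. Stowe, J. Colloid Sci. **20**, 893 (1965); H. M. Princen, J. Colloid Interface Sci. **30**, 69 and 359 (1969).

[4] S. M. Gatica, M. M. Calbi and M. W. Cole, Phys. Rev. E **65**, 061605 (2002).

[5] A. Malijevský and A. O. Parry, *Bridging transitions for spheres and cylinders*, arXiv:1508.03723.

[6] B. V. Derjaguin, Acta Physicochim. URSS **12**, 181 (1940).

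[7] A. Malijevský and M. Pospíšil, *Kelvin equation for bridging transitions*, arXiv:2403.11889.

[8] A. Malijevský, *Derjaguin-corrected Kelvin equation for finite open slits*, arXiv:2610.16367.

[9] G. P. Leonardi and G. Saracco, *Minimizers of the prescribed curvature functional in a Jordan domain with no necks*, arXiv:1912.09462. Section 3 collects the properties of minimisers in general domains.

[10] E. Kierlik, P. A. Monson, M. L. Rosinberg, L. Sarkisov and G. Tarjus, Phys. Rev. Lett. **87**, 055701 (2001).

[11] J. Xu and M. Y. Louge, Phys. Rev. E **92**, 062405 (2015).

[12] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems* (Cambridge, 2012); J. E. Taylor, Commun. Partial Differ. Equ. **2**, 323 (1977); G. De Philippis and F. Maggi, Arch. Ration. Mech. Anal. **216**, 473 (2015).

[13] B. Farb and D. Margalit, *A Primer on Mapping Class Groups* (Princeton, 2012), Chapters 1 and 2.

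[14] J. H. Conway and N. J. A. Sloane, Proc. R. Soc. Lond. A **436**, 55 (1992).

[15] J. O. Indekeu, Int. J. Mod. Phys. B **8**, 309 (1994).

[16] Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975); M. Aizenman and J. Wehr, Phys. Rev. Lett. **62**, 2503 (1989).
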